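\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\calO}{\mathcal O}

\begin{document}

\title[Nonbirational bicanonical maps]{Nonbirational bicanonical maps of surfaces with $p_g=q=1$ and $K^2=8$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Borrelli's theorem that the bicanonical map of a minimal surface of general type with $p_g=q=1$ and $K^2=8$ is either birational or a double cover of a rational surface. The proof rests on Riemann--Roch on the bicanonical image. It needs no auxiliary covers and no classification of involutions or fibrations.
\end{abstract}

\maketitle

A minimal surface of general type $S$ is commonly studied through the maps defined by the systems $|mK_S|$. They are birational for $m\geq5$ \cite{bom}, while the case $m=2$ is much more delicate. A pencil of curves of genus $2$ prevents the bicanonical map from being birational, and by \cite{R} nothing else does when $K_S^2\geq10$.

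Among the remaining surfaces, those with $p_g=q\leq1$ are the hardest to control. For $p_g=q=0$ and $K_S^2=7,8$, Mendes Lopes and Pardini \cite{MP} showed that the bicanonical map has degree at most $2$. For $p_g=q=1$ and $K_S^2=8$, Polizzi \cite{Po} classified the surfaces whose bicanonical map has degree $2$ and rational image. He took the rationality from a theorem of Xiao \cite{X2}, in which Rito \cite{Ri} later found a missing case. Borrelli \cite{Bo} closed this gap and also excluded degree $4$.

\begin{theorem}[Borrelli]\label{main}
The bicanonical map of a minimal surface of general type with $p_g=q=1$ and $K^2=8$ is either birational or a finite morphism of degree $2$ onto a rational surface.
\end{theorem}

In \cite{Bo} the rationality is deduced from the classifications of bicanonical involutions in \cite{B} and \cite{Ri}, together with Xiao's results on genus $2$ fibrations \cite{X3}. The exclusion of degree $4$ goes through Nagata's list of surfaces of degree $8$ in $\pp^8$, irregular double covers, isotrivial fibrations, a companion paper on hyperelliptic fibrations, and the classification in \cite{Po}. Zhang \cite[final remark of \S3]{Z} sketched a shorter exclusion of degree $4$, based on the canonical curve. It also starts from Nagata's list, and its last case uses \cite{X3}, an \'etale double cover and Fujita's semipositivity theorem.

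The proof given here uses none of these classifications, covers or theorems on fibrations. Beyond textbook material it needs only Reider's theorem and Miyaoka's inequality, on which the earlier proofs already rely to show that the bicanonical map is finite. One Riemann--Roch computation bounds the degree, reduces degree $2$ to three numerical checks, and identifies the image in degree $4$. In degree $4$ we keep Zhang's description of the canonical curve (Lemma \ref{curve}) and finish with a single exact sequence. Two devices used in degree $2$ are also known: the count of isolated fixed points (cf.\ \cite[\S2]{Ri}), and the study of the quotient through its adjoint system and its second Betti number (cf.\ \cite[\S3]{CCM} and \cite[\S4]{Ri}).

Section \ref{sec1} states three general facts. Section \ref{sec2} treats the degrees $2$ and $4$ in turn. Section \ref{sec3} deduces Theorem \ref{main} and recalls the classification that follows from it.

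\subsection*{Notation}
All varieties are complex and projective. We write $\equiv$ for linear equivalence, $e(X)$ for the topological Euler number, and $\chi(X)=1-q(X)+p_g(X)$ for a smooth surface $X$. A \emph{$(-n)$-curve} is a copy of $\pp^1$ of square $-n$, and $\ff_n$ is the Hirzebruch surface with a section of square $-n$.

By \emph{vanishing} we mean that $h^i(K_X+N)=0$ for $i>0$ when $N$ is nef and $N^2>0$. \emph{Castelnuovo's criterion} says that $X$ is rational if $q(X)=h^0(2K_X)=0$. For these and other basic facts see \cite{BHPV}.

\section{General facts}\label{sec1}

\begin{proposition}[Miyaoka's inequality, cf.\ \cite{Mi} and \cite{La}]\label{miy}
If a smooth surface $X$ of nonnegative Kodaira dimension, minimal or not, contains $\nu$ disjoint $(-2)$-curves, then
\[
K_X^2\leq 3e(X)-\tfrac92\nu .
\]
\end{proposition}

This is the inequality $K^2\leq 3e_{\rm orb}$ of \cite[Theorem 0.1]{La}, valid for log canonical surfaces on which a multiple of $K$ is effective. It is applied to the surface obtained by contracting the $\nu$ curves to nodes, which has $K^2=K_X^2$ and $e_{\rm orb}=e(X)-\frac32\nu$.

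\begin{proposition}[{cf.\ \cite[Propositions 5.7 and 5.13]{KM}}]\label{trace}
If $\pi:X\to Y$ is a finite surjective morphism from a smooth variety to a normal one, then $\calO_Y$ is a direct summand of $\pi_*\calO_X$, and $Y$ has rational singularities.
\end{proposition}

\begin{lemma}\label{nef}
Let $W\to Y$ be the minimal resolution of a normal surface, and $H$ the pull back of an ample Cartier divisor on $Y$. If $h^0(K_W+H)>0$, then $K_W+H$ is nef.
\end{lemma}

\begin{proof}
An irreducible curve $C$ with $(K_W+H)C<0$ has $C^2<0$ and $K_WC<-HC\leq0$. So $C$ is a $(-1)$-curve and $HC=0$. Then $W\to Y$ contracts $C$, contrary to minimality.
\end{proof}

\section{The bicanonical map and its image}\label{sec2}

From now on $S$ is a minimal surface of general type with $p_g=q=1$ and $K_S^2=8$, whose bicanonical map $\varphi$ is not birational. We put $K=K_S$. The Albanese map $\alpha:S\to A$ has connected fibers, and $A$ is an elliptic curve.

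Noether's formula gives $e(S)=4$, so $h^{1,1}(S)=4$. Since $8>12-\frac92$, Proposition \ref{miy} shows that $S$ has no $(-2)$-curve, so $K$ is ample. We have $h^0(2K)=9$ and $h^1(2K)=h^2(2K)=0$. By Reider's theorem \cite{R}, $|2K|$ has no base points, because $K^2\geq5$. Hence $\varphi:S\to\pp^8$ is a finite morphism.

Let $Y$ be the normalization of $\varphi(S)$, and $\pi:S\to Y$ the induced finite morphism, of degree $d\geq2$. The hyperplane class pulls back to an ample Cartier divisor $H$ on $Y$. Since $\varphi$ is defined by the complete system,
\begin{equation}\label{complete}
|2K|=\pi^*|H|,\qquad dH^2=32 .
\end{equation}

Let $W\to Y$ be the minimal resolution. We write $H$ also for its pull back to $W$, and put $\chi=\chi(W)$. By Proposition \ref{trace},
\[
H^i(W,mH)=H^i(Y,mH)\subseteq H^i(S,2mK)\qquad\text{for all } i,m .
\]
For $m=0$ this gives $p_g(W)\leq 1$ and $q(W)\leq1$, so $0\leq\chi\leq2$. For $m=1$, together with \eqref{complete}, it gives $\chi(\calO_W(H))=9$. Riemann--Roch for $H$, and then Riemann--Roch and vanishing for $K_W+H$, yield
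\begin{equation}\label{RR}
K_WH=H^2+2\chi-18,\qquad h^0(K_W+H)=H^2+2\chi-9 .
\end{equation}
In particular $H^2\geq5$. By \eqref{complete}, either $d=2$ and $H^2=16$, or $d=4$ and $H^2=8$.

\subsection{The case $d=2$}

\begin{proposition}\label{d2}
If $d=2$, then $W$ is rational.
\end{proposition}

\begin{proof}
Here $Y=S/\sigma$ for an involution $\sigma$. Its fixed locus consists of a smooth curve $R$, possibly empty or disconnected, and of $\nu$ isolated points. The singularities of $Y$ are the $\nu$ nodes below these points, and they give $\nu$ disjoint $(-2)$-curves on $W$.

From $\pi^*K_Y\equiv K-R$ and \eqref{RR} we get $K(K-R)=K_WH=2\chi-2$, that is, $KR=10-2\chi$. Moreover
\[
2K_W^2=(K-R)^2,\qquad 2e(Y)=e(S)+e(R)+\nu,\qquad e(W)=e(Y)+\nu,
\]
and $e(R)=-KR-R^2$. Noether's formula on $W$ now reads
\[
24\chi=2K_W^2+2e(W)=12-3KR+3\nu,\qquad\text{so}\qquad \nu=6\chi+6 .
\]

Let $r$ be the dimension of the $\sigma$-invariant part of $H^{1,1}(S)$. The classes of $K$ and of a fiber of $\alpha$ are invariant and independent, so $2\leq r\leq4$. Since $H^*(Y,\mathbb C)=H^*(S,\mathbb C)^\sigma$, we have
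\[
e(Y)=2-4q(W)+2p_g(W)+r=2\chi-2q(W)+r .
\]
Therefore
\begin{equation}\label{KW}
K_W^2=12\chi-e(Y)-\nu=4\chi+2q(W)-6-r .
\end{equation}

Suppose $\chi=2$. Then $p_g(W)=1$, $q(W)=0$ and $\nu=18$. By \eqref{KW}, $K_W^2=2-r\geq-2$, so $e(W)=24-K_W^2\leq26$. But then Proposition \ref{miy} gives $K_W^2\leq78-81=-3$, a contradiction.

Suppose $\chi=0$. Then $q(W)=1$, and \eqref{RR} and \eqref{KW} give
\[
K_WH=-2,\qquad h^0(K_W+H)=7,\qquad K_W^2=-4-r .
\]
So $K_W+H$ is nef by Lemma \ref{nef}, and $(K_W+H)^2=8-r>0$. By vanishing,
\[
h^0(2K_W+H)=\tfrac12(2K_W+H)(K_W+H)=1-r<0,
\]
which is absurd.

Hence $\chi=1$, so $K_WH=0$ and $K_W^2=2q(W)-2-r<0$. A divisor $Z\in|2K_W|$ would have $ZH=0$. It would thus be supported on the exceptional $(-2)$-curves, giving $2K_W^2=K_WZ=0$. So $h^0(2K_W)=0$. Then $p_g(W)=0$, and $q(W)=0$ because $\chi=1$. By Castelnuovo's criterion $W$ is rational.
\end{proof}

\subsection{The case $d=4$}
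Our aim here is the following statement.

\begin{proposition}\label{d4}
The degree $d$ is not $4$.
\end{proposition}

We suppose that $d=4$, and determine first $Y$ and then the canonical curve of $S$.

\begin{lemma}\label{image}
We have $H\equiv-K_Y$, and $Y$ is isomorphic to $\pp^1\times\pp^1$, to $\ff_1$ or to a quadric cone.
\end{lemma}

\begin{proof}
By \eqref{RR}, $K_WH=2\chi-10<0$. So all plurigenera of $W$ vanish, and $\chi=1-q(W)$. Since $h^0(K_W+H)=2\chi-1$ is nonnegative, we get $\chi=1$ and $q(W)=0$. Thus $W$ is rational and there is a divisor $Z\in|K_W+H|$.

We have $ZH=0$, and $Z^2\geq0$ by Lemma \ref{nef}. The index theorem gives $Z=0$. So $-K_W\equiv H$ is nef and $K_W^2=8$, whence $W\cong\ff_n$ with $n\leq2$. Finally, $W\to Y$ contracts exactly the curves orthogonal to $H$: none if $n\leq1$, and the negative section if $n=2$.
\end{proof}

Let $D$ be the unique member of $|K|$. By \eqref{complete} there is a divisor $\Gamma\in|H|$ with
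\[
2D=\pi^*\Gamma .
\]
The argument for the next lemma is due to Zhang \cite[\S3.3 and final remark of \S3]{Z}. If $Y$ is a cone, we pull back a curve of $Y$ by doing so away from the vertex and taking the closure. This respects linear equivalence, since $\pi$ is finite.

\begin{lemma}\label{curve}
We have $Y\cong\ff_1$ and $\Gamma=2E+\ell_1+\ell_2+\ell_3$, where $E$ is the $(-1)$-curve and the $\ell_i$ are distinct fibers of the ruling.
\end{lemma}

\begin{proof}
Let $R\equiv K-\pi^*K_Y\equiv3K$ be the ramification divisor of $\pi$. If $C\subset Y$ is an irreducible curve, a component of multiplicity $m$ in $\pi^*C$ has multiplicity $m-1$ in $R$. In particular $R\geq\pi^*C$ never holds.

Suppose that $\Gamma$ is reduced. Then a component of multiplicity $m$ in $D$ has multiplicity $2m-1\geq m$ in $R$. So $R-D$ is effective, and it lies in $|2K|=\pi^*|H|$. This contradicts the previous paragraph.

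Hence $\Gamma$ has a multiple component. Any such component $C$ satisfies $\pi^*C\leq D$, so it cannot move in a linear pencil, because $p_g=1$. On the three surfaces of Lemma \ref{image}, the only irreducible curve that does not move is $E\subset\ff_1$. (On the cone, every curve is linearly equivalent to a sum of rulings.) So $Y\cong\ff_1$, and $E$ is the only multiple component of $\Gamma$. Since $\Gamma\equiv-K_Y\equiv2E+3\ell$, where $\ell$ is a fiber, $\Gamma-2E$ is a sum of three distinct fibers.
\end{proof}

The last step is the classical relation between $H^1(\calO_S(-M))$ and the Albanese map, for a curve $M\subset S$ (cf.\ \cite{Ra}).

\begin{proof}[Proof of Proposition \ref{d4}]
By Lemma \ref{curve}, $\pi^*\ell_i=2M_i$ for three disjoint effective divisors $M_i$, and
\[
D=\pi^*E+M,\qquad M=M_1+M_2+M_3,\qquad M_i^2=0,\qquad KM_i=H\ell=2 .
\]

Each $M_i$ is reduced and connected. Otherwise, as $K$ is ample, $M_i=N+N'$ for irreducible curves $N,N'$ that are equal or disjoint and satisfy $KN=KN'=1$. Then $NM_i=\frac12N\cdot\pi^*\ell=0$ gives $N^2=0$, whereas $KN+N^2$ must be even. Consequently $h^0(\calO_M)=3$.

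Since $K+M\equiv\pi^*(E+3\ell)$, we have $h^0(K+M)\geq h^0(\ff_1,E+3\ell)=7$. On the other hand $\chi(\calO_S(K+M))=1+\frac12M(K+M)=4$. Hence $h^1(-M)=h^1(K+M)\geq3$. In the exact sequence
\[
0\to H^0(\calO_S)\to H^0(\calO_M)\to H^1(\calO_S(-M))\to H^1(\calO_S)\xrightarrow{\ \rho\ }H^1(\calO_M)
\]
the first four spaces have dimensions $1$, $3$, at least $3$, and $1$. This forces $\rho=0$.

It follows that $\alpha$ contracts every component of $M$. Indeed, if the normalization $\tilde N$ of a component dominated $A$, then $H^1(\calO_A)\to H^1(\calO_{\tilde N})$ would be injective by Proposition \ref{trace}, although it factors through $\rho$.

So the fibers of $\alpha$ have intersection number $0$ with $\pi^*\ell\equiv2M_1$. The composite $S\to\ff_1\to\pp^1$ is therefore $h\circ\alpha$ for a morphism $h:A\to\pp^1$, whose degree $n$ is at least $2$. The divisor $2M_i$ is a connected fiber of $h\circ\alpha$, so $2M_i=n\,\alpha^*a_i$ for a single point $a_i\in A$. Thus $D\geq M\geq\alpha^*(a_1+a_2+a_3)$, and
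\[
1=h^0(D)\geq h^0(A,a_1+a_2+a_3)=3,
\]
a contradiction.
\end{proof}

\section{Conclusion}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\varphi$ is not birational. We saw at the start of Section \ref{sec2} that it is a finite morphism of degree $2$ or $4$ onto its image. Proposition \ref{d4} rules out degree $4$. The image is birational to $W$, which is rational by Proposition \ref{d2}.
\end{proof}

As observed in \cite{Bo}, Theorem \ref{main} shows that Polizzi's classification \cite{Po} covers every case in which the bicanonical map is not birational. Combining the two gives the following.

\begin{corollary}[\cite{Po}, \cite{Bo}]
A minimal surface of general type with $p_g=q=1$, $K^2=8$ and nonbirational bicanonical map is the quotient of a product of smooth curves $C\times F$ by a finite group $G$ acting freely. Here $C$ is hyperelliptic of genus $3$, and $(g(F),G)$ is one of $(3,\mathbb Z_2\times\mathbb Z_2)$, $(4,S_3)$, $(5,D_4)$. All three cases occur.
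\end{corollary}

\end{document}
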